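# Chiral Worldsheet Supersymmetry and Odd Numbers of Killing Spinors in Plane-wave Backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the numbers $(p,q)$ of left- and right-moving linearly-realised supersymmetries that Killing spinors can induce on the light-cone type II string in a plane wave. The NS-NS and R-R fluxes are arbitrary and may depend on light-cone time. For $p\ge q$ the possibilities are $(p,0)$ with $p\le 6$; $(2,1)$ and $(3,1)$; $(p,p)$ with $p=1,2,3,4,8$; and $(5,5)$ in type IIA or $(6,6)$ in type IIB. We construct a solution of every type. We then use this list to prove that no plane wave of type IIA or eleven-dimensional supergravity has exactly 23, 25, 27, 29 or 31 Killing spinors.

## 1 Introduction

The maximally supersymmetric plane wave of type IIB supergravity [1] gives a free massive string theory in light-cone gauge [2]. It belongs to a large class of plane waves with $N=16+n$ Killing spinors, of which 16 are "standard" and $n$ are "supernumerary" [3,4]. Cvetič, Lü, Pope and Stelle [5] showed that the supernumerary spinors are the ones that become linearly-realised worldsheet supersymmetries in this gauge.

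Their result leaves open how much worldsheet supersymmetry can actually occur. Let $p$ and $q$ count the supernumerary Killing spinors that give purely left-moving and purely right-moving supersymmetries. Known examples include the types $(1,1)$ and $(2,2)$ [6], $(4,4)$ [7], the type IIA wave with 26 supercharges [8], the type IIB waves with 28 [9], and the pure NS-NS waves, among which is a chiral type IIA solution [9,10]. Massive $(p,q)$ sigma models were studied, without reference to supergravity, in [11].

Our first purpose is to give the full answer. We shall show that, taking $p\ge q$, a type II plane wave of type $(p,q)$ exists if and only if the pair appears in the following table.

| | $q=0$ | $p>q>0$ | $p=q>0$ |
|---|---|---|---|
| Type IIA | $0\le p\le 6$ | $(2,1),\ (3,1)$ | $p=1,2,3,4,5,8$ |
| Type IIB | $0\le p\le 6$ | $(2,1),\ (3,1)$ | $p=1,2,3,4,6,8$ |

No restriction is placed on the form of the fluxes, or on their dependence on light-cone time.

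A related question, raised by Gauntlett and Hull [4], is which totals $N$ can arise. The searches in [3,4,8] use constant fluxes built from mutually commuting products of Dirac matrices, for which $N$ is automatically even. Blau, Meessen and O'Loughlin [12] showed that these do not exhaust the plane waves with supernumerary supersymmetry. For general backgrounds, $N=30,31$ are excluded in $D=11$ [13] and $N=31$ in type IIA [14]. Recently $26<N<32$ was excluded in $D=11$ when the 4-form has Euclidean support of dimension at most six [15].

The type $(2,1)$ waves found here have $N=19$, so evenness does fail in general. Our second purpose is to show that it is restored at large $N$: *a plane wave of type IIA or $D=11$ supergravity with $N\ge22$ has $N$ even.* We count local Killing spinors throughout, and do not consider quotients.

In section 2 we reduce the type II Killing spinor equations to equations for $8\times8$ matrices, and obtain the exact worldsheet supersymmetry transformations. In section 3 we derive the table and construct the solutions. In section 4 we prove the statement about odd numbers of Killing spinors.

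## 2 Type II Green-Schwarz Action in Plane-wave Backgrounds

### 2.1 Killing spinors

By a plane wave we mean a string-frame background of massless type II supergravity of the form

$$
ds^2=2\,du\,dv-\mu_{ij}(u)x^ix^j\,du^2+dx^idx^i,\quad H=du\wedge h(u),\quad F_{r+1}=du\wedge\Phi_r(u),\quad \phi=\phi(u), \tag{1}
$$

where $h$ and $\Phi_r$ are forms on the transverse $\mathbb R^8$. We use a doublet of Majorana-Weyl spinors, on which $\sigma={\rm diag}(1,-1)$ acts. The Killing spinor equations are [16]

$$
\big(\nabla_M+\tfrac18\sigma H_{MNP}\Gamma^{NP}+\mathcal F\,\Gamma_M\big)\epsilon=0,\qquad
\big(\Gamma^M\partial_M\phi+\tfrac1{12}\sigma H_{MNP}\Gamma^{MNP}+\Gamma^M\mathcal F\,\Gamma_M\big)\epsilon=0,
$$

where $\mathcal F$ is the R-R bispinor.

Let $\gamma_i$ be real symmetric transverse Dirac matrices, and put $\gamma(x)=x^i\gamma_i$. A hat denotes the spinor representation of a rotation, so that $[\hat\Lambda,\gamma(x)]=\gamma(\Lambda x)$. We define

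$$
\kappa=\tfrac12h,\qquad k=\hat\kappa,\qquad \mathcal F=\tfrac12\Gamma_-m,\qquad m=\begin{pmatrix}0&f\\-f^T&0\end{pmatrix},\qquad D=\partial_u+\sigma k+m .
$$

Here $f$ is the sum of the matrices $\pm\frac14e^\phi\Phi_{i_1\cdots i_r}\gamma_{i_1\cdots i_r}/r!$, with the self-dual term halved. In type IIA it maps $8_s\to8_c$ and has $8+56$ components. In type IIB it maps $8_c\to8_c$ and has $1+28+35$ components. Thus in both theories $f$ is an arbitrary real $8\times8$ matrix. The only non-trivial field equation is

$$
{\rm tr}\,\mu+2\ddot\phi={\rm tr}\,\kappa^T\kappa+{\rm tr}\,f^Tf. \tag{2}
$$

Write $\epsilon=\chi+\Gamma_-\psi$, with $\Gamma_+\chi=\Gamma_+\psi=0$. The $v$ and $x^i$ components of the gravitino equation say that $\chi=\chi(u)$ and that $\partial_i\psi=-\frac12(\sigma[k,\gamma_i]+m\gamma_i)\chi$. The $u$ component gives $\dot\chi+\sigma k\chi=0$ and $D\psi=\frac12\mu_{ij}x^j\gamma_i\chi$. Hence

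$$
\psi=\psi_0(u)-\tfrac12x^iD(\gamma_i\chi),\qquad D\psi_0=0 .
$$

The solutions $\psi_0$ are the 16 standard Killing spinors. The supernumerary ones are the solutions of

$$
\dot\chi+\sigma k\chi=0,\qquad D^2(\gamma_i\chi)+\mu_{ij}\gamma_j\chi=0, \tag{3}
$$

$$
\big(2\dot\phi+4\sigma k-\gamma_im\gamma_i\big)\chi=0, \tag{4}
$$

the last being the dilatino equation. Contracting (4) with $\chi$ shows that $\phi$ is constant whenever $n>0$.

### 2.2 Worldsheet supersymmetry in the light-cone gauge

In the background (1) the light-cone Green-Schwarz action is exactly quadratic in the fermions [17]. With $u=\tau$, and a prime denoting the derivative with respect to the spatial coordinate $s$, it is

$$
\mathcal L=\tfrac12\big(\dot X^2-X'^2-X^T\mu X\big)+X^T\kappa X'+\tfrac i2\psi^T(D+\sigma\partial_s)\psi .
$$

For an anticommuting parameter $\chi(\tau)$, consider

$$
\delta X^i=i\psi^T\gamma_i\chi,\qquad \delta\psi=\gamma(\dot X)\chi-\gamma(X')\sigma\chi-X^iD(\gamma_i\chi). \tag{5}
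$$

Put $\mathcal E=\ddot X-X''-2\kappa X'+\mu X$. Using $\{D,\sigma\}=2\sigma\partial_\tau+2k$, we find

$$
(D+\sigma\partial_s)\delta\psi=\gamma(\mathcal E)\chi-X^i\big(D^2(\gamma_i\chi)+\mu_{ij}\gamma_j\chi\big)-2\gamma(X')\sigma(\dot\chi+\sigma k\chi).
$$

The first term cancels the variation of the bosonic action. Thus (5) is a symmetry precisely when (3) holds. This is the linearly-realised supersymmetry of [5], now with all its flux-dependent terms. The free action does not see (4), and so it may have additional symmetries. We count only those that come from Killing spinors.

Let $\chi=(a,b)$. Then $a\in8_s$, while $b\in 8_c$ in type IIA and $b\in8_s$ in type IIB. Two transformations (5) close on $|\chi|^2\partial_\tau-(\chi^T\sigma\chi)\partial_s$, together with a rotation. We therefore define $p$ and $q$ to be the numbers of solutions of (3) and (4) of the form $(a,0)$ and $(0,b)$ respectively. In general there may also be mixed solutions, so $n\ge p+q$.

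## 3 Chiral Worldsheet Supersymmetry

### 3.1 Conditions on the fluxes

For a chiral spinor $a$, let $E_a$ be the map $x\mapsto\gamma(x)a$. We shall use three standard consequences of triality.

- If $|a|=1$, then $E_a$ is an orthogonal map onto the spinors of opposite chirality.
- If $a$ and $a'$ are orthonormal, then $J_{aa'}=E_a^TE_{a'}$ is a complex structure on $\mathbb R^8$. It is proportional to the element of $so(8)$ that acts as $a\wedge a'$ on the spinors of that chirality.
- An element of $so(8)$ that has rank two in one 8-dimensional representation is a multiple of a complex structure in the other two.

Define $\tilde f=\gamma_if\gamma_i$. With $\phi$ constant, (4) becomes

$$
4ka=\tilde fb,\qquad 4kb=\tilde f^Ta, \tag{6}
$$

and we also have

$$
D^2=\begin{pmatrix}(\partial_u+k)^2-ff^T&\dot f+[k,f]+2f\partial_u\\-(\dot f-[k,f])^T-2f^T\partial_u&(\partial_u-k)^2-f^Tf\end{pmatrix}. \tag{7}
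$$

Suppose that $\chi=(a,0)$. Then $ka=0$ and $\tilde f^Ta=0$, so $a$ is constant and $kE_a=E_a\kappa$. Since $E_a$ is surjective, the lower row of (7) gives $\dot f=[k,f]$. The upper row gives $ff^TE_a=E_a(\mu+\kappa^2+\dot\kappa)$, and the antisymmetric part of this says that $\dot\kappa=0$. Hence $p\ge1$ requires

$$
\kappa={\rm const},\qquad f(u)=e^{uk}fe^{-uk},\qquad \mu(u)=e^{u\kappa}Me^{-u\kappa}-\kappa^2, \tag{8}
$$

with $M$ symmetric. From now on in this section, $f$ means $f(0)$. We define the spaces

$$
\begin{aligned}
\mathcal A_1&=\{a:\ ff^TE_a=E_aM\},&\mathcal A_0&=\mathcal A_1\cap\ker\tilde f^T,\\
\mathcal B_1&=\{b:\ f^TfE_b=E_bM\},&\mathcal B_0&=\mathcal B_1\cap\ker\tilde f,
\end{aligned}
$$

and put $p_0=\dim\mathcal A_0$, $q_0=\dim\mathcal B_0$. The conditions at $u=0$ imply those at all $u$, so

$$
p=\dim(\mathcal A_0\cap\ker k).
$$

Conversely, any $(k,f,M)$ for which this space is non-zero defines a solution by (8). The field equation (2) holds because ${\rm tr}\,M={\rm tr}\,f^Tf$.

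For a right-moving supersymmetry the same argument gives $\dot f=-[k,f]$. Thus, when $p\ge1$, we have $q=0$ unless $[k,f]=0$, in which case $q=\dim(\mathcal B_0\cap\ker k)$.

Suppose now that $\phi$, $k$ and $f$ are constant and $[k,f]=0$. The general solution of the first equation in (3) is $(e^{-uk}a,e^{uk}b)$. Equations (6) then say that $ke^{-2uk}a$ and $ke^{2uk}b$ are constant, so $ka=kb=0$. It follows from (6) and (7) that $a$ and $b$ decouple. We conclude that

$$
\phi,\ k,\ f\ \text{constant and}\ [k,f]=0\quad\Longrightarrow\quad n=p+q. \tag{9}
$$

In particular, this holds whenever $p,q\ge1$.

The matrix $\tilde f$ is easily evaluated. In type IIA, let $\frac14\gamma(w)$ be the 1-form part of $f$. In type IIB, write $f=f_0+Y+S$ for the 0-form, 2-form and 4-form parts. Then

$$
\text{IIA:}\quad \tilde f^T=2\big(f-\gamma(w)\big),\quad {\rm tr}\big(\gamma(x)^Tf\big)=2\,x\cdot w;\qquad\qquad
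\text{IIB:}\quad \tilde f=8f_0+4Y. \tag{10}
$$

In type IIB, $p\ge1$ forces $f_0=0$, and then $\ker\tilde f=\ker\tilde f^T=\ker Y$ on $8_s$.

We may exchange left and right, with a reflection in type IIA. We therefore take $p\ge q$ and $p\ge1$ in what follows.

### 3.2 Equal masses

If $M=0$ then $f=0$, and $p$ and $q$ are the dimensions of kernels of $k$. They are even, and in type IIB they are equal. In type IIA, let $z_1,\dots,z_4$ be the rotation angles of $\kappa$. Since $p\ge1$, we may choose their signs so that $\sum z_i=0$. The weights on $8_c$ are then $\pm z_i$. If none vanishes, then $q=0$ and $p\le6$. Otherwise a reflection commutes with $\kappa$ and exchanges the chiralities, so $p=q\in\{2,4,8\}$.

If $M$ is a non-zero multiple of the identity, we scale $f$ to be orthogonal. Then $\mathcal A_0=\ker\tilde f^T$ and $\mathcal B_0=\ker\tilde f$, so $p_0=q_0$. If $q=0$ we must have $k\ne0$, and hence $p\le6$.

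If $q\ge1$, then $k$ commutes with $f$ and $\tilde f$. Since $f$ is invertible, the kernels of $k$ on the $a$ and $b$ spinors have the same dimension. Thus $\tilde f$ restricts to a square matrix between them, and $p=q$. In type IIB this number is even, being the dimension of the common kernel of two commuting antisymmetric matrices. In type IIA, (10) gives $|w|=1$, and $\mathcal A_0$ is the fixed space of the orthogonal matrix $\gamma(w)^Tf$, whose trace is 2. Hence $2p_0-8\le2$, so $p\le5$.

### 3.3 Unequal masses

Now let $M$ not be a multiple of the identity. If $a\in\mathcal A_1$, and $a,a'$ are orthonormal, then $E_{a'}=E_aJ_{aa'}$. Thus $a'\in\mathcal A_1$ if and only if $J_{aa'}$ commutes with $M$. The same is true for $\mathcal B_1$.

All pairs with $p\le2$ are in the table, so we assume $p\ge3$. Then $M$ commutes with two anticommuting complex structures. It therefore has two 4-dimensional eigenspaces $V_1$ and $V_2$, with eigenvalues $m_1^2\ne m_2^2$. Let $V_1$ be spanned by $e_1,\dots,e_4$, and put $G=\gamma_{1234}$.

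The bivector $a\wedge a'$ commutes with $G$ precisely when its plane lies in an eigenspace of $G$. Hence $\mathcal A_1$ is an eigenspace of $G$, which we take to be $G=+1$, and $p\le4$. Similarly, $\mathcal B_1$ is an eigenspace of $G$ if its dimension is at least two.

It remains to exclude $(3,2)$, $(4,1)$, $(4,2)$ and $(4,3)$. In these cases $k$ commutes with $f$ and $M$, so it preserves $\mathcal A_0$ and $\mathcal B_0$. Thus $p_0-p$ and $q_0-q$ are even. It is enough to prove the following two statements.

**(i)** If $q_0\ge2$, then $p_0=q_0$.

**(ii)** If $p_0=4$, then $q_0=4$, and any $k$ that annihilates $\mathcal A_0$ is either zero or invertible on $\mathcal B_0$.

Indeed, $(3,2)$ would have $p_0=3$ and $q_0$ even, contradicting (i), while (ii) shows that $p=4$ implies $q=0$ or $4$.

**Type IIA.** For (i), note that $f$ intertwines $f^Tf$ and $ff^T$, so it maps $\gamma(V_i)\mathcal B_1$ into $\gamma(V_i)\mathcal A_1$. These spaces are eigenspaces of $G$. Thus $GfG=\varepsilon f$, where $\varepsilon$ is the eigenvalue of $G$ on $\mathcal B_1$. The same relation holds for $\tilde f$, which therefore restricts to a $4\times4$ matrix $\mathcal B_1\to\mathcal A_1$. The kernels of this matrix and its transpose are $\mathcal B_0$ and $\mathcal A_0$, so $p_0=q_0$.

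For (ii), equation (10) says that $f=\gamma(w)$ on $\mathcal A_1$. Rotate $V_1$ and $V_2$ so that $w=w_1e_1+w_2e_5$. In the decompositions $8_s=\mathcal A_1\oplus\gamma_1\gamma_5\mathcal A_1$ and $8_c=\gamma_1\mathcal A_1\oplus\gamma_5\mathcal A_1$ we have

$$
f=\begin{pmatrix}w_1&g_1\\w_2&g_2\end{pmatrix},\qquad {\rm tr}\,g_1=2w_2,\qquad {\rm tr}\,g_2=-2w_1,
$$

where $g_1,g_2$ are $4\times4$ blocks and the traces follow from (10) with $x=e_5,e_1$. The condition $ff^T={\rm diag}(m_1^2,m_2^2)$ reads

$$
g_ig_i^T=m_i^2-w_i^2\quad(i=1,2),\qquad g_1g_2^T=-w_1w_2 .
$$

If $w_1w_2\ne0$, then $g_2=-w_1w_2\,g_1/(m_1^2-w_1^2)$. Taking the trace gives $m_1^2=w_1^2+w_2^2$. The same argument gives this value for $m_2^2$, which is a contradiction.

Hence $w_1w_2=0$, and one of the $g_i$ vanishes. The trace conditions then show that $f$ is block diagonal or block off-diagonal, so $GfG=\pm f$. Consequently $\mathcal B_1$ is an eigenspace of $G$, and the argument for (i) gives $q_0=4$.

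Finally, the elements of $so(8)$ that annihilate $\mathcal A_1$ form an $su(2)\oplus su(2)$. Each eigenspace of $G$ in $8_c$ is a doublet of one factor and is inert under the other. Thus $k$ is zero or invertible on it.

**Type IIB.** Here

$$
ff^T=S^2-Y^2+[Y,S],\qquad f^Tf=S^2-Y^2-[Y,S].
$$

For (i), if $\mathcal B_1=\mathcal A_1$ then $\mathcal B_0=\mathcal A_0$. Otherwise $\mathcal B_1$ is the eigenspace $G=-1$, and $[Y,S]$ is a non-zero multiple of $G$. Now $Y\ne0$ has a kernel of dimension at least five on $8_s$. It therefore has rank two there, and $Y^2$ is a scalar on $8_c$. It follows that $Y$ anticommutes with $[Y,S]$, and hence with $G$. Thus $Y=e\wedge e'$ with $e$ and $e'$ in opposite eigenspaces of $G$, and $p_0=q_0=3$.

For (ii), $Y$ annihilates $\mathcal A_1$, so it commutes with $G$ and with $ff^T$. Then

$$
0={\rm tr}\big(S\,[Y,ff^T]\big)=-{\rm tr}\,[Y,S]^2 .
$$

Since $[Y,S]$ is symmetric, it vanishes. Thus $ff^T=f^Tf$ and $\mathcal B_0=\mathcal A_0$, which proves (ii).

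We have now shown that every type II plane wave has one of the types in the table.

### 3.4 Solutions of each type

A wave with no supernumerary spinors has type $(0,0)$, and flat space has type $(8,8)$. The pure NS-NS waves [9,10] with angles $(1,2,3,0)$ and $(1,1,0,0)$ have types $(2,2)$ and $(4,4)$. With angles $(1,1,1,1)$ and a suitable orientation, they have type $(6,0)$ in IIA and $(6,6)$ in IIB.

In type IIA, take $k=0$, $M=1$ and $f=\gamma_8\,{\rm diag}(1,1,1,1,1,-1,-1,-1)$. Then $w=e_8$, and (10) gives type $(5,5)$. This is the wave of [8].

**Constant R-R waves.** In either theory, choose unit spinors $a,b$ and a symmetric traceless matrix $U$, and set

$$
k=0,\qquad f=E_aUE_b^T,\qquad \mu=M=U^2. \tag{11}
$$

Then $\tilde f^Ta=({\rm tr}\,U)\,b=0$, and likewise $\tilde fb=0$, so $a\in\mathcal A_0$ and $b\in\mathcal B_0$.

If $J_{aa'}$ anticommutes with $U$, then $f=E_{a'}(J_{aa'}^TU)E_b^T$. The matrix $J_{aa'}^TU$ is again symmetric and traceless, with square $M$, so $a'\in\mathcal A_0$. The same holds on the right. This gives four more types.

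- **Type $(1,1)$.** Let $U^2$ have eight distinct eigenvalues. No complex structure commutes with it.
- **Type $(2,1)$.** Let $U$ anticommute with $J_{aa'}$, and let $U^2$ have four distinct eigenvalues, so that $p=2$. The rotations commuting with $M$ form a maximal torus. A rank-two element $b\wedge b'$ of its Lie algebra has one of four weight planes as its image. Taking $b$ outside these planes gives $q=1$.
- **Type $(3,1)$.** Take orthonormal $a,a',a''$ with $G=+1$. Identify each $V_i$ with the quaternions so that $J_{aa'}$ and $J_{aa''}$ are left multiplication by $\mathbf i$ and $\mathbf j$. On $V_i$ let $Uz=m_i\,\mathbf kz\mathbf k$, with $m_1^2\ne m_2^2$. Then $p\ge3$. If $b$ is not an eigenvector of $G$, then $q=1$, and so $p=3$ by section 3.3.
- **Type $(3,3)$.** Take the same $U$ with $m_2=0$. Choose $b$ in the eigenspace of $G$ on which the right multiplications of $V_1$ act non-trivially. Two of the $J_{bb'}$ act on $V_1$ as right multiplication by $\mathbf i$ and $\mathbf j$, so $q\ge3$. For the fourth basis spinor $a'''$ of $\mathcal A_1$, the matrix $\Lambda=J_{aa'''}^TU$ is a multiple of right multiplication by $\mathbf k$ on $V_1$. Then $\tilde f^Ta'''\propto\hat\Lambda b\neq0$. Thus $p=3$, and the table gives $q=3$.

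By (9), the type $(2,1)$ waves have exactly 19 Killing spinors.

**Rotating R-R waves.** For the types $(p,0)$ we use (8), with $f$ orthogonal and $M=1$. In type IIA we take the $f$ of the $(5,5)$ wave, for which $p_0=5$. In type IIB we take $f=Y$ with $Y$ of rank two on $8_s$, for which $p_0=6$.

For $1\le p<p_0$, let $k$ annihilate a $p$-dimensional subspace of $\mathcal A_0$ and be otherwise generic. Then $\mathcal A_0\cap\ker k$ is that subspace. Since $k$ does not preserve $\mathcal A_0$, we have $[k,f]\ne0$ and $q=0$.

For $(5,0)$ in type IIA, take any $k\neq0$ that annihilates $\mathcal A_0$. It is invertible on $8_c$, so $q=0$. For $(6,0)$ in type IIB, take $f=G$ and a $k$ of rank two on $8_s$ that does not commute with $G$. This completes the table.

## 4 Plane Waves with Odd Numbers of Killing Spinors

### 4.1 Killing spinors and Killing vectors in $D=11$

A plane wave in $D=11$ has the metric (1) with nine transverse directions, and $F_4=du\wedge\xi(u)$. Put $\theta=\frac1{72}\xi_{ijk}\gamma_{ijk}$, and now let $D=\partial_u+3\theta$. The steps of section 2.1, applied to the connection given in [4,12], show that the supernumerary spinors are the functions $\epsilon(u)\in\mathbb R^{16}$ satisfying

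$$
\dot\epsilon=\theta\epsilon,\qquad D^2(\gamma_i\epsilon)+\mu_{ij}\gamma_j\epsilon=0. \tag{12}
$$

Define

$$
W_\epsilon x=D(\gamma(x)\epsilon)=\big(3\theta\gamma(x)+\gamma(x)\theta\big)\epsilon,\qquad R_\epsilon=E_\epsilon^TW_\epsilon .
$$

The matrix $R_\epsilon$ is antisymmetric, while (12) gives $\dot R_\epsilon=W_\epsilon^TW_\epsilon-|\epsilon|^2\mu$, which is symmetric. Hence

$$
\dot R_\epsilon=0,\qquad W_\epsilon^TW_\epsilon=|\epsilon|^2\mu . \tag{13}
$$

The vector bilinear of the Killing spinor is $|\epsilon|^2\partial_u+(R_\epsilon x)\cdot\partial_x$. We use the general theorem that the bilinear of a Killing spinor preserves the metric and $F_4$ [18], and that its Lie derivative annihilates the spinor itself [19]. For $|\epsilon|=1$ this says

$$
\dot\mu=[R_\epsilon,\mu],\qquad\dot\theta=[\hat R_\epsilon,\theta],\qquad\hat R_\epsilon\epsilon=\theta\epsilon. \tag{14}
$$

A type IIA plane wave with $n>0$ has constant dilaton, and so it lifts to a $D=11$ plane wave. The R-R 2-form is absorbed by a $u$-dependent rotation, as in [8]. The M-theory circle is generated by $z\cdot\partial_x-(\dot z\cdot x)\partial_v$, where $|z(u)|=1$ and $\ddot z+\mu z=0$. Conversely, any such $z$ gives a reduction to a type IIA plane wave. The supernumerary spinors that survive the reduction are those with

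$$
\gamma(\dot z)\epsilon-W_\epsilon z=0. \tag{15}
$$

The left-hand side is annihilated by $D$, so it suffices to impose (15) at $u=0$. For unit $\epsilon$, (15) implies $\dot z=R_\epsilon z$.

We treat the two theories together. The *data* are $(\theta,\mu)$ in $D=11$, and $(\theta,\mu,z)$ in type IIA. Let $\mathcal S\subset\mathbb R^{16}$ be the $n$-dimensional space of initial values of the solutions of (12), subject in type IIA to (15). Let $\mathcal G$ be the connected group of constant rotations that preserve the data, with Lie algebra $\mathfrak g$. It acts on $\mathcal S$.

Let $\omega$ be the average of $R_\epsilon$ over an orthonormal basis of $\mathcal S$. It commutes with $\mathcal G$, and the data rotate as $e^{u\omega}$. Define a traceless symmetric bilinear form on $\mathcal S$ by $\rho(\epsilon,\epsilon)=R_\epsilon-|\epsilon|^2\omega$. By (14) it takes its values in $\mathfrak g$, and it is $\mathcal G$-equivariant.

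The operator $\partial_u-\hat\omega$ maps solutions to solutions. Thus $\Theta=\theta(0)-\hat\omega$ preserves $\mathcal S$ and commutes with $\mathcal G$. The last equation in (14) becomes

$$
\hat\rho(\epsilon,\epsilon)\,\epsilon=|\epsilon|^2\,\Theta\epsilon. \tag{16}
$$

We also note from (13) that if $R_\epsilon x=|\epsilon|^2\omega x$, then

$$
|W_\epsilon x-\gamma(\omega x)\epsilon|^2=|\epsilon|^2\,x^T(\mu+\omega^2)x. \tag{17}
$$

We assume from now on that $n\ge7$ is odd, and derive a contradiction.

### 4.2 Waves on which the bilinears act trivially

Suppose first that $\Theta$ and all values of $\rho$ annihilate $\mathcal S$. We begin by showing that a $D=11$ wave of this kind reduces to type IIA without losing any supersymmetry.

By equivariance, the values of $\rho$ commute with one another. Let $V\subset\mathbb R^9$ and $\Sigma\subset\mathbb R^{16}$ be their common kernels. A non-zero rotation has spinor weights $\frac12(\pm z_1\pm z_2\pm z_3\pm z_4)$. Seven or more of these vanish only if its angles are of the form $(z_1,z_1,0,0)$. Hence $(\dim V,\dim\Sigma)$ is $(9,16)$ or $(5,8)$.

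For non-zero $\epsilon\in\mathcal S$, the map $x\mapsto W_\epsilon x-\gamma(\omega x)\epsilon$ sends $V$ into the orthogonal complement of $\gamma(V)\epsilon$ in $\Sigma$. This has dimension 7 or 3, so the map annihilates some unit vector $z_0$. By (17), the same $z_0$ works for every $\epsilon\in\mathcal S$. Then $z=e^{u\omega}z_0$ satisfies (15), and applying $D$ to (15) gives $\ddot z+\mu z=0$.

We may therefore work in type IIA. In coordinates rotating with $\omega$, the fields and the spinors in $\mathcal S$ are independent of $u$, and this remains so after the reduction. In the coordinates (1), this means that $k$, $f$ and every supernumerary $\chi$ rotate as $e^{u\Lambda}$ for some $\Lambda\in so(8)$. Thus

$$
\dot f=[\hat\Lambda,f],\qquad(\sigma k+\hat\Lambda)\chi=0 .
$$

If $p,q\ge1$, then (9) applies. Otherwise we may assume $q=0$, so that the map $\chi\mapsto a$ is injective. The antisymmetric matrix $k+\hat\Lambda$ then has a kernel of dimension at least seven on $8_s$. It therefore vanishes, and $\dot f=-[k,f]$ with $k$ constant.

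If $p\ge1$, comparison with (8) shows that $f$ is constant and commutes with $k$. If $p=0$, the same argument applied to $b$ gives $k=\hat\Lambda$, so $k=0$ and $f$ is constant. In every case (9) gives $n=p+q$. But the largest odd value of $p+q$ in the table is 5, and we have a contradiction.

### 4.3 Two classes of symmetric waves

**(A)** *If the data are invariant under $x^i\to-x^i$ for $1\le i\le8$, then $n$ is even or $n=1$.*

Here $\theta=\gamma_9\hat\nu$ with $\nu\in so(8)$, and $\mathcal S$ is spanned by eigenvectors of $\gamma_9$. For a unit $\epsilon\in\mathcal S$ with $\gamma_9\epsilon=\pm\epsilon$, and for $x\in\mathbb R^8$, we find

$$
W_\epsilon x=\gamma(R_\epsilon x)\epsilon,\qquad R_\epsilon=\mp\big(3\nu+2E_\epsilon^TE_{\hat\nu\epsilon}\big),
$$

and $R_\epsilon e_9=0$. By (14) and triality, $\dot\nu$ acts on the spinors of this chirality as a non-zero constant times $[\hat\nu,\epsilon\wedge\hat\nu\epsilon]=\epsilon\wedge\hat\nu^2\epsilon$.

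If $\dot\nu\ne0$, it has rank two on this chirality, with $\epsilon$ in its image, and it is invertible on the other chirality. Since this applies to every chiral $\epsilon\in\mathcal S$, we get $n\le2$.

If $\dot\nu=0$, then $R_\epsilon$ commutes with $\nu$, and by (13) we have $\mu=R_\epsilon^TR_\epsilon$ on $\mathbb R^8$. The data are then invariant under a maximal torus of $SO(8)$. This torus has no zero weights on $\mathbb R^{16}$, so $n$ is even.

**(B)** *If the data are invariant under the maximal torus of an $SU(3)$ acting on $\mathbb R^9=\mathbb C^3\oplus\mathbb R^3$, then $n$ is even.*

The torus fixes a 4-dimensional space of spinors $\Sigma_0$. We need only show that $\mathcal S\cap\Sigma_0$ has even dimension, and we may assume that it contains a unit spinor $\eta$. The invariant fluxes are

$$
\theta=\alpha\gamma_{789}+\sum_{j=1}^3\gamma(\beta_j)\gamma_{2j-1,2j}+C,
$$

where $\beta_j\in\mathbb R^3$, and $C$ comes from a form of type $(3,0)+(0,3)$. The matrix $C$ vanishes on $\Sigma_0^\perp$. The matrix $\mu$ is a scalar on each of the three planes in $\mathbb C^3$ and preserves $\mathbb R^3$, and $z\in\mathbb R^3$.

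With suitable orientations, $\gamma_{12}=\gamma_{34}=\gamma_{56}=\gamma_{789}\equiv I$ on $\Sigma_0$. The matrices $\ell(y)=\gamma(y)I$, for $y\in\mathbb R^3$, act on $\Sigma_0$ as imaginary quaternions. They commute with $I$ and $C$, which anticommute with each other. Put $\beta=\sum\beta_j$. For $x$ in the $j$'th plane we have, acting on $\Sigma_0$,

$$
\theta=\ell(\beta)+\alpha I+C,\qquad\theta\,\gamma(x)=\gamma(x)\big(\ell(2\beta_j-\beta)-\alpha I\big). \tag{18}
$$

It follows that $\gamma(R_\eta x)\eta=r_j\gamma(x)I\eta$, where $r_j=(I\eta)^T\ell(6\beta_j-2\beta)\eta-2\alpha$. The part of $\hat R_\eta$ that rotates $\mathbb C^3$ thus acts on $\Sigma_0$ as $-\frac12\sum r_jI=3\alpha I$. By (14), $\alpha$ is constant and $C(u)=e^{3\alpha uI}C(0)e^{-3\alpha uI}$.

Now write $\epsilon=e^{3\alpha uI}\tilde\epsilon$, and define the constant matrix $P=C(0)-2\alpha I$. For any function $\zeta(u)\in\Sigma_0$, (18) gives

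$$
\begin{aligned}
D\big(\gamma(x)e^{3\alpha uI}\zeta\big)&=\gamma(x)e^{3\alpha uI}\big(\partial_u+3\ell(2\beta_j-\beta)\big)\zeta,\\
D\big(Ie^{3\alpha uI}\zeta\big)&=Ie^{3\alpha uI}\big(\partial_u+3\ell(\beta)-3P\big)\zeta .
\end{aligned}
$$

We also have $\partial_u\tilde\epsilon=(\ell(\beta)+P)\tilde\epsilon$ and $\gamma(y)\epsilon=-Ie^{3\alpha uI}\ell(y)\tilde\epsilon$. Thus (12) and (15), written as equations for $\tilde\epsilon$, contain only the matrices $\ell(y)$ and $P$.

If $P\neq0$, it is a multiple of a complex structure and commutes with all these equations. If $P=0$, then $I$ commutes with them. In either case the solutions form a complex vector space, which proves (B).

### 4.4 The general case

Let $T$ be a maximal torus of $\mathcal G$. Since $n$ is odd, $T$ fixes a non-zero spinor. We may therefore place $T$ in the standard torus of $SO(9)$, with angles $z_1,\dots,z_4$, in such a way that $\delta=z_1+z_2+z_3+z_4$ vanishes on $T$.

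By maximality, the Lie algebra of $T$ is the common kernel of the weights that occur in the data. These weights span a space of dimension $4-\dim T$, which contains $\delta$. Each of them is $\pm2z_i$, or else involves at most three of the $z_i$, with coefficients $\pm1$. Hence $\dim T\le2$.

If $\dim T=2$, then $\delta$ is a combination of two such weights, each of which involves an angle absent from the other. The non-zero coefficients in each of the two terms are therefore $\pm1$. The terms cannot share an angle, since its coefficient in the sum would be $0$ or $\pm2$. Up to a permutation, $T$ is thus given by

$$
z_1+z_2=z_3+z_4=0\qquad\text{or}\qquad z_1+z_2+z_3=z_4=0 .
$$

These cases are excluded by (A) and (B) respectively. Consequently $\mathfrak g$ is $0$, $u(1)$ or $su(2)$.

If $\rho=0$, then $\Theta$ vanishes on $\mathcal S$ by (16), and section 4.2 applies. If $\mathfrak g=u(1)$, with generator $Z$, write $\rho(\epsilon,\epsilon)=r(\epsilon)Z$. Then $r(\epsilon)\hat Z\epsilon=|\epsilon|^2\Theta\epsilon$. The polynomial $|\epsilon|^2$ is irreducible, so either $\hat Z$ vanishes on $\mathcal S$ or $r$ is proportional to $|\epsilon|^2$. In the latter case $r=0$, since it is traceless. Again section 4.2 applies.

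There remains $\mathfrak g=su(2)$ with $\rho\ne0$. Fix a generator $Z$. By (16), a generic $\epsilon\in\mathcal S$ is conjugate to an element of $\ker(\Theta-t\hat Z)$ for some $t\neq0$. There are only finitely many distinct such kernels, and conjugation adds at most two dimensions to each. Hence $\Theta-t\hat Z$ has rank at most two on $\mathcal S$ for some $t\ne0$.

Its weights on a complex irreducible representation of $su(2)\oplus\mathbb R\Theta$ are distinct. Thus $\mathcal S$ consists of $su(2)$ singlets together with one real triplet or one complex doublet. For a singlet $\eta$ we have $\rho(\eta,\eta)=0$ by equivariance, and so $\Theta\eta=0$. The terms in (16) quadratic in $\eta$ then give $\Theta=0$ on $\mathcal S$. This rules out the doublet, on which $\hat Z$ has rank four. We conclude that $\mathcal S$ is a triplet plus at least four singlets.

The $su(2)$ lies in the $spin(7)$ that fixes a singlet, under which $\mathbb R^{16}=1+7+8$ and $\mathbb R^9=1+8$. Its possible embeddings, listed by real dimensions, are as follows.

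| $7$ | $3+1^4$ | $4+1^3$ | $3+3+1$ | $3+4$ | $5+1^2$ | $7$ |
|---|---|---|---|---|---|---|
| $8$ | $4+4$ | $4+1^4$ | $3+3+1^2$ | $1+3+4$ | $8$ | $1+7$ |

Only the first and third give a triplet and four or more singlets in $\mathbb R^{16}$. In the first, the centre of $SU(2)$ acts as $-1$ on $\mathbb R^8$, which is excluded by (A).

In the third, $\mathcal G$ is $SO(3)\subset SU(3)$, and the singlets fill the space $\Sigma_0$ of section 4.3. An invariant $\theta$ has the form given there, with $\beta_1=\beta_2=\beta_3$, plus a primitive form of type $(2,1)+(1,2)$ on $\mathbb C^3$. The extra term annihilates $\Sigma_0$. For a unit $\eta\in\Sigma_0$ and $y\in\mathbb R^3$, we therefore have at $u=0$

$$
W_\eta y=-I\big(3\ell(\beta)\ell(y)+\ell(y)\ell(\beta)-2P\ell(y)\big)\eta .
$$

Define $y_\eta$ by $P\eta=\ell(y_\eta)\eta$. The $\mathbb R^3$ block of $R_\eta$ is then $y\mapsto\pm2(\beta+y_\eta)\times y$, with a fixed sign. As $\eta$ varies, $y_\eta$ covers a sphere whose radius is the norm of $P$. But $R_\eta=\omega$ for all $\eta$, so $P=0$, that is, $\alpha=0$ and $C=0$.

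The rotations of $\mathbb R^3$ about $\beta$, or about any axis if $\beta=0$, now preserve $\theta(0)$. They also preserve $\Sigma_0$. They therefore preserve $\omega=R_\eta$ and $\mu(0)=W_\eta^TW_\eta$, and so are symmetries of the $D=11$ wave for all $u$.

They preserve $\mathcal S$ in type IIA as well. To see this, note that $\rho$ vanishes on the triplet, since the symmetric square of a triplet contains no adjoint. The image of a unit triplet spinor is thus a solution of (12) with $R_\epsilon=\omega$, and (17) shows that it again satisfies (15).

This circle of rotations fixes no spinor, so $n$ is even. This final contradiction shows that an odd $n$ is at most 5.

## 5 Conclusions

We have extended the correspondence of [5], between supernumerary Killing spinors and linearly-realised worldsheet supersymmetries, to a complete list of the chiral types that occur in type II plane waves. One left-moving supersymmetry forces the NS-NS flux to be constant and the R-R flux to rotate with it. The remaining conditions are algebraic. When both chiralities are present their numbers are equal, with the two exceptions $(2,1)$ and $(3,1)$, and both exceptions are realised with constant R-R flux.

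The worldsheet list also constrains spacetime supersymmetry. We used it to show that plane waves in type IIA and $D=11$ supergravity cannot have $N=23,25,27,29$ or $31$. For plane waves, this answers in the negative the question of [4] as to whether every fraction above one half occurs, with no ansatz for the flux.

We have not settled the case $N=21$. The argument of section 4.2 uses the fact that a non-zero element of $so(8)$ cannot annihilate seven chiral spinors, whereas it can annihilate five. The type $(5,0)$ waves do not by themselves decide the matter, since for them $p+q$ is only a lower bound on $n$.
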